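# Localized prescription of scalar and mean curvature without genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng proved that small changes of scalar curvature and boundary mean curvature can be realized by a deformation supported in a given domain, provided the domain carries no static potential. In dimensions $n\ge3$ we replace this hypothesis by a necessary and sufficient one. The new hypothesis holds, in particular, whenever no static potential is positive. We also replace smallness in weighted Hölder norms by a pointwise upper bound, and we lose no derivatives. A main step is that, for every metric, every decrease of the two curvatures is realized exactly by a $C^0$-small deformation supported in the domain. This gives an exact form of a theorem of Lohkamp and settles a case left open by Wan.

## 1. Introduction

### Setting

Let $M$ be a smooth manifold of dimension $n\ge2$, not necessarily compact, with possibly empty boundary. Fix $\alpha\in(0,1)$, $k\in\{0,1,\dots,\infty\}$, and a metric $g$ of class $C^{k+2,\alpha}$. On $\partial M$ let $\nu$ be the outward unit normal, $\hat g$ the induced metric, $\mathrm{II}=\nabla\nu$ and $H_g=\operatorname{tr}\mathrm{II}$. Put
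$$\mathcal C(g)=(R_g,\,2H_g).$$

A *domain* is a nonempty compact connected set $D\subset M$ with the following property. Every point of $D$ has a smooth chart, onto a relatively open subset of $\mathbb H=\{(x',x_n):x_n\ge0\}$, in which $D$ is given by $x_n\ge\varphi(x')$ with $\varphi\ge0$ Lipschitz. This includes:

- compact connected manifolds $D=M$;
- interior Lipschitz domains;
- $C^1$ domains sharing part of their boundary with $\partial M$;
- domains meeting $\partial M$ transversally, such as half-balls (apply a shear at the corner).

Let $\Omega$ be the interior of $D\setminus\partial M$, and $\Sigma$ the interior of $D\cap\partial M$ in $\partial M$. The set $\Omega$ is connected and has finite intrinsic diameter.

Let $X^k$ be the space of symmetric 2-tensors of class $C^{k+2,\alpha}$ on $M$ that are supported in $D$. Let $Y^k$ be the space of pairs $y=(f,\psi)\in C^{k,\alpha}(M)\times C^{k+1,\alpha}(\partial M)$ supported in $D$. For $k=\infty$ these are Fréchet spaces of smooth objects, and bounds involving $k$ are read for each finite index. Inequalities between pairs are componentwise and pointwise. A metric $g'$ **realizes** $y\in Y^k$ if
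$$g'-g\in X^k\qquad\text{and}\qquad \mathcal C(g')=\mathcal C(g)+y .$$

The space $\mathcal K$ of **static potentials** consists of the $V\in C^2(\Omega\cup\Sigma)$ such that
$$\nabla^2V=V\mathsf A\ \text{ in }\Omega,\qquad V_\nu\,\hat g=V\,\mathrm{II}\ \text{ on }\Sigma,\qquad\text{where }\ \mathsf A=\operatorname{Ric}_g-\tfrac{R_g}{n-1}g .$$
Sheng's generic condition is $\mathcal K=0$.

### Previous results

*The generic case.* Local surjectivity when $\mathcal K=0$ is due to Fischer–Marsden [FM] on closed manifolds, to Corvino [C] on interior domains, and to Cruz–Vitório [CV] on compact manifolds with boundary. For domains reaching the boundary, the best result I know is Sheng's [S, Theorem 1.1]. It assumes $\mathcal K=0$ and that $g$ and $\partial\Omega$ are $C^{k+4,\alpha}$. It concludes that all data small in certain weighted spaces are realized by $C^{k+2,\alpha}$ metrics. In the interior, linear solution operators of optimal order with controlled support are constructed in [MT, MOT, IMOT].

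*The static case.* When $\mathcal K\ne0$ there are rigidity theorems [FM, QY, S2, GW] and particular deformations that increase scalar curvature [BMN, QY]. Qing and Yuan [QY] raised the question of a general dichotomy between local surjectivity and local rigidity, and proved rigidity on small balls. Near flat initial data, Czimek–Rodnianski [CR] and Mao–Oh–Tao [MOT] used nonlinear effects to remove the linear obstructions to gluing.

*Large decreases.* For $n\ge3$, Lohkamp [L] showed that a $C^0$-small perturbation can lower scalar curvature by a prescribed amount, up to an arbitrarily small error. Another proof is in [ART]. Wan [W] removed the error for constant targets by a global conformal change. He proved that, on a manifold without boundary, every smooth metric with $R\ge\kappa$ is a locally uniform limit of metrics with $R=\kappa$ and locally bounded first derivatives, provided $M$ is closed or $\kappa\le0$. He left open the case $\kappa>0$ on open manifolds.

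### Results

**Theorem 1 (small data).** *Suppose that $\mathcal K=0$, or that $n\ge3$ and no element of $\mathcal K$ is positive throughout $\Omega$. Then there is $\varepsilon>0$ such that every $y\in Y^k$ with $\|y\|_\infty\le\varepsilon$ is realized by a metric $g'$. If also $\|y\|_{Y^k}\le1$, then*
$$\|g'-g\|_{X^k}\le C\|y\|_{Y^k}\quad\text{if }\mathcal K=0,\qquad\quad \|g'-g\|_{X^k}\le C\|y\|_{Y^k}^{1/2}\quad\text{if }\mathcal K\ne0 .$$
*The exponent $1/2$ is optimal whenever $\mathcal K\neq0$.*

**Theorem 2 (all decreases).** *Let $n\ge3$, and let $g$ and $D$ be arbitrary. Every $y=(f,\psi)\in Y^k$ with $y\le0$ is realized by metrics $g'$ arbitrarily $C^0$-close to $g$. If $\psi=0$, one can also require $|\nabla g'|\le C_n\|f\|_\infty^{1/2}$.*

**Theorem 3 (the sharp condition).** *Let $n\ge3$, and let $\mathcal U$ be a $C^0$-open set of metrics in $g+X^k$, for example the set of all of them. The following are equivalent.*

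1. *For some $\varepsilon>0$, every $(f,\psi)\in Y^k$ with $f\le\varepsilon$ and $\psi\le\varepsilon$ is realized by a metric in $\mathcal U$.*
2. *Every $y$ in some neighbourhood of $0$ in $Y^k$ is realized by a metric in $\mathcal U$.*
3. *Some nonzero $y\ge0$ is realized by a metric in $\mathcal U$.*

*They hold if $g\in\mathcal U$ and no element of $\mathcal K$ is positive throughout $\Omega$.*

There is also a criterion in the strong topology. Call $\mathcal C$ *open at $g$* if it maps each neighbourhood of $g$ in $g+X^k$ onto a neighbourhood of $\mathcal C(g)$ in $\mathcal C(g)+Y^k$.

**Theorem 4 (openness).** *Let $n\ge3$. Then $\mathcal C$ is open at $g$ if and only if there are metrics $g_j\to g$ in $g+X^k$ that realize nonzero data $y_j\ge0$, with all $y_j$ supported in one compact subset of $\Omega\cup\Sigma$.*

**Corollary 5.** *Let $(M,g)$ be any smooth Riemannian manifold of dimension $n\ge3$. Let $R'\le R_g$ and $H'\le H_g$ be smooth, and let $\delta:M\to(0,\infty)$ be continuous. There is a smooth metric $g'$ with $R_{g'}=R'$, $H_{g'}=H'$ and $|g'-g|<\delta$. If $\partial M=\varnothing$, one can also require $|\nabla g'|$ to be bounded on each compact set independently of $\delta$.*

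Taking $R'=\kappa>0$ settles the case left open in [W]. If $g$ is complete and $\delta\le\frac12$, then $g'$ is complete.

**Comparison with Sheng's theorem.** The weight in [S] is $\theta^N$, where $\theta$ is comparable to the distance to $\partial\Omega\setminus\Sigma$ and $N$ is taken large. The data there satisfy
$$|\nabla^jf|\le C\theta^{(N-n)/2-4-j},\qquad |\nabla^j\psi|\le C\theta^{(N-n)/2-3-j},$$
together with the corresponding Hölder bounds. For $N\ge n+2k+10$, extension by zero embeds them continuously in $Y^k$. So Sheng's theorem is contained in the case $\mathcal K=0$ of Theorem 1, which needs two fewer derivatives of $g$ and only a Lipschitz domain. To my knowledge, the static case of Theorem 1 and Theorems 2–4 are new even for interior domains.

**Examples** (with $k=\infty$, and $n\ge3$ in the first three).

- Let $M$ be the closed Euclidean unit ball and $\Sigma\ne\varnothing$. Then $\mathcal K$ consists of the linear functions, so Sheng's theorem never applies. Theorems 1 and 3 apply whenever $\Omega$ lies in no open half-space through the origin, for instance on an arbitrarily thin boundary collar.
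- Let $D$ be a closed hemisphere in $\mathbb S^n$. It has a positive potential, but condition 3 holds by [BMN, Theorem 7]. Hence every smooth $R'\le n(n-1)+\varepsilon$ that equals $n(n-1)$ outside $D$ is the scalar curvature of a metric that is round outside $D$.
- For domains in a Euclidean half-space, condition 3 fails by the positive mass theorem of [ABL]. So some hypothesis is needed.
- Theorem 2 fails for a disc in the Euclidean plane, by Gauss–Bonnet.

**Method and credit.** We use the Landau–Lifshitz variable, in which scalar curvature is semilinear. This lets us solve in $C^1$ and recover regularity afterwards. Our parametrix is a half-space version of the conic operators of [MT, IMOT], which descend from formulas of Bogovskii and Oh–Tataru. The use of oscillations to lower scalar curvature appears in [ART, W], and their use against a cokernel in [CR, MOT]. Trading mean curvature for scalar curvature in a thin layer is familiar from [BMN, BH]. Beyond standard analysis, the proofs of the five results use only Green's formula (5).

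## 2. A semilinear form of the equations

Derivatives, norms and measures refer to $g$. For a symmetric contravariant tensor $\pi$ with $|\pi|\le\frac12$, put
$$P=g^{-1}-\pi,\qquad \omega=\omega(\pi)=(\det\nolimits_gP)^{1/(2n-2)},\qquad g_\pi=\omega^2P^{-1}.$$
Then $d\mu_{g_\pi}=\omega\,d\mu_g$ and $P=\omega^2g_\pi^{-1}$. Thus $\pi\mapsto g_\pi$ is an invertible pointwise change of variables near $g$, and $g_\pi=g$ wherever $\pi=0$. Its derivative at $0$ is $\pi\mapsto h=\pi-\frac{\operatorname{tr}\pi}{n-1}g$.

**Scalar curvature.** Let $\gamma=g_\pi$, and let $C^i_{jl}$ be the difference of the connections of $\gamma$ and $g$. Modulo terms quadratic in $\nabla\pi$,
$$R_\gamma=\gamma^{jl}\operatorname{Ric}_{jl}+\nabla_i\big(\gamma^{jl}C^i_{jl}-\gamma^{il}C^j_{jl}\big).$$
Since $\nabla_l\log\omega=C^j_{jl}$, the vector in parentheses equals $-\omega^{-2}\nabla_jP^{ij}$. Hence
$$\omega^2(R_{g_\pi}-R_g)=\mathcal L\pi+N(\pi),\tag{1}$$
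where
$$\mathcal L\pi=\operatorname{div}\operatorname{div}\pi-\langle\mathsf A,\pi\rangle,\qquad N(\pi)=q_\pi(\nabla\pi,\nabla\pi)+\Big(1-\omega^2-\frac{\operatorname{tr}\pi}{n-1}\Big)R_g .$$
The last term is $O(|\pi|^2)$. In an orthonormal frame, $q_\pi$ is a universal symmetric bilinear form depending smoothly on $\pi$.

We need one value of $q_0$. For orthonormal $e_1,e_2,e_3$,
$$q_0(B,B)=-2\qquad\text{for }B=2\,e_1\otimes(e_2\otimes e_2-e_3\otimes e_3).\tag{2}$$
To see this, take $g$ Euclidean and $g_\pi=dx_1^2+e^{2x_1}dx_2^2+e^{-2x_1}dx_3^2+dx_4^2+\cdots+dx_n^2$. Then $R_{g_\pi}=-2$, $\omega=1$ and $\operatorname{div}\pi=0$. On $\{x_1=0\}$ we have $\pi=0$ and $\nabla\pi=B$, so (1) gives (2).

**Mean curvature.** In a boundary chart, taking the divergence of the unit normal gives
$$\omega H_{g_\pi}=-\operatorname{div}\big((P^{nn})^{-1/2}P^{in}\partial_i\big).$$
Normal derivatives of $\pi$ enter only through $-\partial_n\sqrt{P^{nn}}$. With $\kappa(\pi)=\omega\sqrt{P^{nn}/g^{nn}}$, we therefore have
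$$2\kappa(\pi)(H_{g_\pi}-H_g)=\mathcal B\pi+N_\partial(\pi).\tag{3}$$
Here $\mathcal B\pi$ is $(g^{nn})^{-1/2}\partial_n\pi^{nn}$ plus a linear expression in $\pi|_{\partial M}$ and its first tangential derivatives. The term $N_\partial$ is a smooth function of these same boundary quantities and vanishes to second order at $0$. All coefficients are $C^{k+1,\alpha}$. Throughout, $\pi|_{\partial M}$ includes all components of $\pi$.

Write $\Psi=(\mathcal L,\mathcal B)$ and $\mathcal N=(N,N_\partial)$, and let $\Xi(\pi)$ be componentwise multiplication by $(\omega^2,\kappa)$. Then (1) and (3) read
$$\Xi(\pi)\big(\mathcal C(g_\pi)-\mathcal C(g)\big)=\Psi\pi+\mathcal N(\pi).\tag{4}$$
In particular $\Psi$ is the linearization of $\mathcal C$. In our variable, Green's formula [S, Proposition 2.2] is
$$\int_\Omega u\,\mathcal L\pi+\int_\Sigma u\,\mathcal B\pi=\int_\Omega\langle\pi,\nabla^2u-u\mathsf A\rangle+\int_\Sigma\langle h,\,u_\nu\hat g-u\,\mathrm{II}\rangle_{\hat g}.\tag{5}$$
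By approximation it holds for $C^2$ metrics, for $\pi\in X^0$, and for $u\in C^2(\Omega\cup\Sigma)$ with bounded derivatives. Indeed, every $\pi\in X^0$ is a $C^2$-limit of smooth tensors compactly supported in $\Omega\cup\Sigma$.

**Notation.** Let $\mathcal X$ be the Banach space of $C^1$ symmetric tensors on $M$ supported in $D$. Let $\mathcal Y=L^\infty(D)\times C_0(\Sigma)$, with the sup norm. The maps $\mathcal N$ and $(\pi,y)\mapsto\Xi(\pi)y$ are smooth $\mathcal Y$-valued maps for $\pi$ near $0$ in $\mathcal X$.

We identify $f\in L^\infty=L^\infty(D)$ with $(f,0)\in\mathcal Y$. The symbol $\rightharpoonup$ denotes weak-\* convergence in $L^\infty$; such sequences are bounded. For $\pi\in\mathcal X$, $\mathcal L\pi$ is a distribution on $M\setminus\partial M$.

## 3. Linear theory and regularity

**Lemma 6 (parametrix).** *There are bounded linear maps $S:\mathcal Y\to\mathcal X$ and $T:\mathcal Y\to L^\infty$ with the following properties. Hölder spaces here consist of objects on $M$ supported in $D$.*

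(a) *$Sy=0$ on $\partial M$, and $\Psi Sy=y-Ty$.*

(b) *$S:Y^k\to X^k$ is bounded. On interior data, $(S,T)$ is bounded from $L^\infty$ to $C^{1,\alpha}\times C^{0,\alpha}$, and from $C^{l,\alpha}$ to $C^{l+2,\alpha}\times C^{l+1,\alpha}$ for $0\le l<k$.*

(c) *If $f_j\rightharpoonup0$, then $Sf_j\to0$ in $C^1$ and $Tf_j\to0$ uniformly.*

(d) *On interior data, $S$, $\nabla S$ and $T$ have integral kernels $O(\operatorname{dist}^{1-n})$. On boundary data they are bounded from $L^1(\Sigma)$ to $L^1(D)$.*

*Proof.* We first work on bounded subsets of $\mathbb H$, with data supported in a fixed compact set. For $\beta\in C_c^\infty(\mathbb R^{n-1})$ and $v=(\xi,1)$, define
$$E_\beta\psi(x)=\int\beta(\xi)\psi(x'-x_n\xi)\,d\xi,\qquad I_\beta f(x)=\int\beta(\xi)\int_0^{x_n}f(x-tv)\,dt\,d\xi,$$
$$S_\beta(f,\psi)=\int\beta(\xi)u_\xi\,d\xi,\qquad u_\xi(x)=x_n\psi(x'-x_n\xi)+\int_0^{x_n}t\,f(x-tv)\,dt .$$
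Both $E_\beta$ and $I_\beta$ have the convolution kernel $K_\beta(z)=z_n^{1-n}\beta(z'/z_n)1_{\{z_n>0\}}$. It is smooth away from $0$ and homogeneous of degree $1-n$. The kernel of $S_\beta$ is $z_nK_\beta$, and each $\partial_i(z_nK_\beta)$ has the form $K_{\beta_i}$. Thus
$$\partial_iS_\beta(f,\psi)=I_{\beta_i}f+E_{\beta_i}\psi.\tag{6}$$

*Mapping properties.* The operator $E_\beta$ is an average of translations, so it preserves $L^1$, $C^0$ and $C^{l,\alpha}$. Translating $K_\beta$ by a small distance $\delta$ changes it by $O(\delta|\log\delta|)$ in $L^1_{\rm loc}$. Hence $I_\beta:L^\infty\to C^{0,\alpha}$ is bounded. If $f_j\rightharpoonup0$, then $I_\beta f_j\to0$ pointwise, and so uniformly by equicontinuity.

We claim that $I_\beta:C^{l,\alpha}\to C^{l+1,\alpha}$ is bounded. First let $l=0$ and $a<n$, and put $F_r(x',t)=\big(\partial_aK_\beta(\cdot,t)*f(\cdot,r)\big)(x')$. The kernel $\partial_aK_\beta$ and its derivatives have integral zero in $z'$ and are supported in $|z'|\le Ct$. Subtracting $f(x',r)$ gives
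$$|F_r|\le Ct^{\alpha-1}\|f\|_{C^{0,\alpha}},\qquad|\nabla_{x',t}F_r|\le Ct^{\alpha-2}\|f\|_{C^{0,\alpha}}.$$
Therefore $\partial_aI_\beta f(x',s)=\int_0^sF_r(x',s-r)\,dr$.

Compare this integral at two points a distance $\delta$ apart, the lower one having height $s$. The ranges $r>s-\delta$ contribute $O(\delta^\alpha)$ by the first bound. The remaining difference is $O(\delta\int_\delta^\infty t^{\alpha-2}dt)=O(\delta^\alpha)$ by the second. So $\partial_aI_\beta f\in C^{0,\alpha}$. The identities
$$\partial_nI_\beta f=\Big(\int\beta\Big)f-\sum_{a<n}\partial_aI_{\xi_a\beta}f,\qquad\partial_aI_\beta f=I_\beta\partial_af$$
now prove the claim for $l=0$, and then for all $l$ by induction.

*Local solution.* Take $\beta\ge0$ with $\int\beta=1$, and set $\pi^{ij}=S_{\beta v^iv^j}(f,\psi)$. Since $(v\cdot\partial)^2u_\xi=f$, we have
$$\partial_i\partial_j\pi^{ij}=f,\qquad\text{and}\qquad\pi=0,\quad\partial_n\pi^{nn}=\psi\ \text{ on }\{x_n=0\}.$$
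If $\beta$ is supported where $|\xi|\operatorname{Lip}\varphi\le1$, the set $\{x_n\ge\varphi\}$ is invariant under adding $tv$ for $t\ge0$. So $\pi$ is supported in this set whenever the data are.

*Patching.* Cover $D$ by finitely many of its defining charts. Take a subordinate partition of unity $\chi_m$ near $D$, and cutoffs $\tilde\chi_m$ supported in the charts and equal to $1$ on $\operatorname{supp}\chi_m$. Let $\pi_m$ be the local solution for the data $(\chi_mf,\chi_m\sqrt{g^{nn}}\,\psi)$, and put $Sy=\sum\tilde\chi_m\pi_m$.

Then $\mathcal BSy=\psi$. In any chart, $\mathcal L\pi-\partial_i\partial_j\pi^{ij}$ is a first-order operator with $C^{k,\alpha}$ coefficients. So $Ty:=f-\mathcal LSy$ is a sum of such operators applied to the $\pi_m$. Properties (a)–(d) follow from (6) and the bounds above. ∎

Let $\mathcal R=S\mathcal Y+X^k\subset\mathcal X$, with norm
$$\|\pi\|_{\mathcal R}=\inf\{\|y\|_\infty+\|\sigma\|_{X^k}:\ \pi=Sy+\sigma\}.$$
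Then $\Psi:\mathcal R\to\mathcal Y$ is bounded.

**Lemma 7 (regularity).** *Suppose that $\pi\in\mathcal R$, $|\pi|\le\frac12$, and*
$$\Psi\pi+\mathcal N(\pi)=\Xi(\pi)y_1+y_2\qquad\text{with }y_i=(f_i,\psi_i)\in Y^k .$$
*Then $\pi\in X^k$. Moreover $\|\pi\|_{X^k}\le C\delta$, where $\delta=\|\pi\|_{\mathcal R}+\|y_1\|_{Y^k}+\|y_2\|_{Y^k}$ and $C$ is uniform for bounded $\delta$.*

*Proof.* Write $\pi=S(f,\psi)+\sigma$ with $\sigma\in X^k$. Since $\pi=\sigma$ on $\partial M$, the boundary equation gives
$$\psi=\kappa(\sigma)\psi_1+\psi_2-\mathcal B\sigma-N_\partial(\sigma)\in C^{k+1,\alpha}.$$
So $S(0,\psi)\in X^k$, and we absorb this term into $\sigma$. The interior equation becomes
$$f=Tf-\mathcal L\sigma-N(\pi)+\omega(\pi)^2f_1+f_2,\qquad\pi=Sf+\sigma,$$
almost everywhere on $M$.

The term $N$ involves only $\pi$ and $\nabla\pi$. By Lemma 6(b), the right side is in $C^{0,\alpha}$ when $f\in L^\infty$. It is in $C^{l+1,\alpha}$ when $f\in C^{l,\alpha}$ and $l<k$. Hence $f\in C^{k,\alpha}$ and $\pi\in X^k$. Since $\mathcal N(0)=0$, each step bounds the new norm by $C\delta$. ∎

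**Lemma 8.** *Let $b$ be a bounded measurable tensor. Let $u\in L^p(\Omega)$, $p>1$, solve $\nabla^2u=ub$ weakly. Then $u\in W^{2,\infty}(\Omega)$, and $e=u^2+|\nabla u|^2$ satisfies $\sup e\le C\inf e$.*

*Proof.* In coordinates, $\partial_i\partial_ju=\partial_l(\Gamma^l_{ij}u)+b'_{ij}u$ with $\Gamma\in C^1$ and $b'$ bounded. Take the Euclidean trace. Interior $L^p$ theory for the Laplacian and Sobolev embedding give $u\in W^{1,p}_{\rm loc}$ for all $p<\infty$. The full equation then gives $u\in W^{2,p}_{\rm loc}$, hence $u\in C^1$, and hence $u\in W^{2,\infty}_{\rm loc}$.

Now $|\nabla e|\le Ce$, so $|\nabla\log(e+\delta)|\le C$ for all $\delta>0$. The conclusion follows because $\Omega$ has finite intrinsic diameter. ∎

If $b=\mathsf A$, it follows that $u$ and its first two derivatives extend continuously to $D$. It also follows that $d:=\dim\mathcal K$ is finite, and that a nonzero $V\in\mathcal K$ has nowhere vanishing 1-jet on $D$. At a zero of $V$ on $\Sigma$, the boundary condition gives $V_\nu=0$. Therefore:

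**(U)** *A nonzero $V\in\mathcal K$ does not vanish on a nonempty open subset of $\Omega$ or of $\Sigma$. If also $V\ge0$, then $V>0$ on $\Omega\cup\Sigma$.*

For $y=(f,\psi)\in\mathcal Y$, define $[y]\in\mathcal K^*$ by
$$[y](V)=\int_\Omega Vf+\int_\Sigma V\psi.$$
Let $y_0\in Y^k$ be nonzero and nonnegative. By (U), the classes $[\zeta y_0]$ with $\zeta\in C^\infty(M)$ fill $\mathcal K^*$. So there is a linear map
$$\iota:\mathcal K^*\to Y^k\qquad\text{with}\qquad[\iota\theta]=\theta,\qquad|\iota\theta|\le C|\theta|\,y_0 .\tag{7}$$
We fix such a map. The choice of $y_0$ matters only in Lemma 10. Finally, put $\|\pi\|_*=\|\pi\|_{W^{1,1}(M)}+\|\pi|_{\partial M}\|_{W^{1,1}(\partial M)}$.

**Proposition 9.**

(a) *Let $c$ be a bounded measurable symmetric tensor, and let $\rho\not\equiv0$ be continuous on $D$. There are a finite-dimensional space $Z\subset C_c^\infty(\Omega)$ and a bounded linear map $J:L^\infty\to\mathcal X\times Z$ such that $Jf=(\sigma,\zeta)$ satisfies*
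$$\mathcal L\sigma+\langle c,\sigma\rangle+\rho\zeta=f,\qquad\sigma\in\mathcal R,\qquad\sigma|_{\partial M}=0,\qquad\mathcal B\sigma=0 .$$
*If $f_j\rightharpoonup0$, then $Jf_j\to0$.*

(b) *We have $[\Psi\pi]=0$ for all $\pi\in\mathcal R$. There is a bounded linear map $G:\mathcal Y\to\mathcal R$ with*
$$\Psi Gy=y-\iota[y],\qquad\|Gy\|_*\le C\|y\|_{L^1}.$$
*If $f_j\rightharpoonup0$, then $Gf_j\to0$ in $C^1$.*

*Proof.* (a) Put $\mathcal L_c=\mathcal L+\langle c,\cdot\rangle$. Then $\mathcal L_cS=1-T_c$ on $L^\infty$, and $T_c=T-\langle c,S\,\cdot\rangle$ is compact by Lemma 6(b). Consider the map
$$(f,\sigma_0,\zeta)\mapsto\mathcal L_c(Sf+\sigma_0)+\rho\zeta,$$
where $\sigma_0$ and $\zeta$ are smooth and compactly supported in $\Omega$. Its range contains the range of $1-T_c$, so it is closed and has finite codimension.

Let $\ell\in(L^\infty)^*$ annihilate this range. Then $\ell=\ell\circ T_c$. By Lemma 6(d), $T_c$ is bounded from $L^p$ to $L^\infty$ for $n<p<\infty$. So $\ell$ is integration against some $u\in L^{p/(p-1)}$. Varying $\sigma_0$ gives $\nabla^2u=u(\mathsf A-c)$, and varying $\zeta$ gives $\rho u=0$. By Lemma 8, $u=0$.

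The map is therefore onto. It remains onto when $\sigma_0$ and $\zeta$ are restricted to suitable finite-dimensional spaces. It is then Fredholm and has a bounded right inverse. Write $J_0$ for the resulting map to pairs $(Sf+\sigma_0,\zeta)$. Then $Jf=(Sf,0)+J_0T_cf$ has all the stated properties, by Lemma 6(a) and (c).

(b) Formula (5) gives $[\Psi\pi]=0$ for $\pi\in X^k$. In particular $[y-Ty]=0$ for $y\in Y^k$. This extends to all $y\in\mathcal Y$ by Lemma 6(c), on approximating $f$ weak-\* and $\psi$ uniformly. So $[\Psi\pi]=0$ on $\mathcal R$.

Since $T^2$ is compact on $\mathcal Y$, the operator $1-T=\Psi S$ is Fredholm. Hence $\Psi\mathcal R$ is closed and has finite codimension. Let $\ell\in\mathcal Y^*$ annihilate it. As in (a), $\ell(f,0)=\int uf$ with $\nabla^2u=u\mathsf A$.

For $\psi\in C_c^\infty(\Sigma)$, the tensor $\pi=S(0,\psi)\in X^k$ vanishes on $\partial M$. Comparing $\ell(\Psi\pi)=0$ with (5) gives $\ell(0,\psi)=\int_\Sigma u\psi$. By density this holds on $C_0(\Sigma)$. Now (5), applied to arbitrary $\pi\in X^k$, gives $u_\nu\hat g=u\,\mathrm{II}$. Thus $u\in\mathcal K$, and $\Psi\mathcal R=\{y:[y]=0\}$.

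As in (a), using $S$ and a finite-dimensional subspace of $X^k$, we obtain a bounded $G_0:\mathcal Y\to\mathcal R$ with $\Psi G_0y=y-\iota[y]$. Set
$$G=S(1+T+\dots+T^{n+1})+G_0T^{n+2}.$$
Since $[Ty]=[y]$, we get $\Psi Gy=y-\iota[y]$. By Lemma 6(d) and Young's inequality, $T$ is bounded in $L^1$, and $T^{n+2}$ is bounded from $L^1$ to $L^\infty$. With Lemma 6(a) and (d), this gives the bound on $\|Gy\|_*$. The last assertion follows from Lemma 6(c). ∎

## 4. Reduction to finitely many equations

For $(z,y)$ near $0$ in $\mathcal X\times\mathcal Y$, the implicit function theorem gives a unique small solution $\pi=\pi(z,y)\in\mathcal X$ of
$$\pi=z+G\big(\Xi(\pi)y-\mathcal N(\pi)\big).\tag{8}$$
It depends smoothly on $(z,y)$. Define
$$\Theta(z,y)=[\Xi(\pi)y-\mathcal N(\pi)]\in\mathcal K^*.$$
Let $\mathcal N_2$ be the quadratic Taylor part of $\mathcal N$, and put $Q(z)=-[\mathcal N_2(z)]$. Then
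$$\Theta(z,y)=[y]+Q(z)+O\big(\|z\|^3+\|z\|\|y\|+\|y\|^2\big).\tag{9}$$

Suppose now that $z\in\mathcal R$, $\Psi z=0$ and $y\in Y^k$. Then $\|\pi\|_{\mathcal R}\le C(\|z\|_{\mathcal R}+\|y\|_\infty)$, and $\Psi\pi+\mathcal N(\pi)=\Xi(\pi)y-\iota\Theta$. Lemma 7 and (4) give $\pi\in X^k$ and
$$\mathcal C(g_\pi)=\mathcal C(g)+y-\Xi(\pi)^{-1}\iota\Theta(z,y),\qquad\|\pi\|_{X^k}\le C\big(\|z\|_{\mathcal R}+\|y\|_{Y^k}\big).\tag{10}$$
The constant is uniform while the norms on the right stay bounded. In particular, $g_\pi$ realizes $y$ whenever $\Theta(z,y)=0$.

**Lemma 10.** *Let $y_0\in Y^k$ be nonzero and nonnegative, and let $\delta>0$. There is $\varepsilon>0$ such that, for every $y\in Y^k$ with $\|y\|_\infty\le\varepsilon$, some metric $g'\in g+X^k$ satisfies*
$$\|g'-g\|_{C^1}<\delta,\qquad\mathcal C(g')\ge\mathcal C(g)+y-y_0 .$$

*Proof.* Use this $y_0$ in (7), and take $z=0$ in (10). Both $\|\pi\|_{C^1}$ and $|\Theta|$ are $O(\varepsilon)$. So $|\Xi(\pi)^{-1}\iota\Theta|\le C\varepsilon y_0\le y_0$ for small $\varepsilon$. ∎

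## 5. Oscillations and the proof of Theorem 1

**Lemma 11.** *Let $n\ge3$, and let $\mu\ge0$ be continuous on $D$. There are $w_j\in X^k$, compactly supported in $\Omega$, such that $w_j\to0$ uniformly, $\limsup\|\nabla w_j\|_\infty\le3\|\mu\|_\infty^{1/2}$, and*
$$\nabla w_j\rightharpoonup0,\qquad q_0(\nabla w_j,\nabla w_j)\rightharpoonup-\mu,\qquad\mathcal L(aw_j)\rightharpoonup0\quad\text{for every }a\in C^\infty(M).$$

*Proof.* Cover $\Omega$, up to a null set, by finitely many disjoint open sets $O_i\subset\Omega$, each relatively compact in a chart. On $O_i$ let $\phi$ be the first coordinate, and let $e_2,e_3$ be orthonormal $C^{k+2,\alpha}$ vector fields in $\ker d\phi$. Set
$$U=2|d\phi|^{-1}(e_2\otimes e_2-e_3\otimes e_3).$$
Choose $a_j\in C_c^\infty(\bigcup O_i)$ with $a_j^2\le\|\mu\|_\infty$ and $a_j^2\to\mu$ almost everywhere. Put $w=\lambda^{-1}\sin(\lambda\phi)\,a_jU$.

Since $U(d\phi,\cdot)=0$, we have
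$$\operatorname{div}w=\lambda^{-1}\sin(\lambda\phi)\operatorname{div}(a_jU),\qquad d\phi\big(\operatorname{div}(a_jU)\big)=-a_j\langle U,\nabla^2\phi\rangle.$$
Hence, for fixed $j$,
$$\nabla w=a_j\cos(\lambda\phi)\,d\phi\otimes U+O(\lambda^{-1}),\qquad\mathcal Lw=-a_j\cos(\lambda\phi)\langle U,\nabla^2\phi\rangle+O(\lambda^{-1}).$$
The leading terms are bounded independently of $j$, and $|d\phi\otimes U|=\sqrt8$. By (2),
$$q_0(\nabla w,\nabla w)=-2a_j^2\cos^2(\lambda\phi)+O(\lambda^{-1})\rightharpoonup-a_j^2\qquad(\lambda\to\infty).$$

The weak-\* topology is metrizable on bounded sets. So we can choose $\lambda=\lambda_j$ so large that $w_j\to0$, the error terms tend to $0$, and $q_0(\nabla w_j,\nabla w_j)\rightharpoonup-\mu$. Finally, $\nabla w_j$ and $\mathcal L(aw_j)$ are bounded and tend to $0$ as distributions, so they tend to $0$ weak-\*. ∎

**Lemma 12.** *Let $n\ge3$, $d=\dim\mathcal K\ge1$ and $m\ge1$. Suppose $e\in\mathcal K^*$ satisfies $e(V)>0$ for every $V\in\mathcal K$ that is positive on $\Omega$. Then there are affine maps $z_1,\dots,z_m:\mathbb R^d\to\mathcal R\cap\ker\Psi$ with the following property. For every unit vector $s\in\mathbb R^m$, the equation*
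$$Q(z^s(t))=e,\qquad z^s=\textstyle\sum_ls_lz_l,$$
*has a nondegenerate solution $t\in\mathbb R^d$, meaning one at which the $t$-derivative is invertible.*

*Proof.* The set $\{[\mu]:\mu\in C^\infty(M),\ \mu>0\}$ is a convex cone, and it is open by (U). We claim it contains $e$. Otherwise, separation gives a nonzero $V\in\mathcal K$ with $\int_\Omega V\mu\ge e(V)$ for all such $\mu$. Scaling $\mu$ shows that $V\ge0$ and $e(V)\le0$. This contradicts (U) and the hypothesis.

So $e=[a_0^2]$ with $a_0>0$ smooth. By (U) there are smooth $\zeta_1,\dots,\zeta_d$ such that the $[a_0\zeta_i]$ form a basis of $\mathcal K^*$. With $a(t)=a_0+\sum t_i\zeta_i$, the equation $[a(t)^2]=e$ has the nondegenerate solution $t=0$.

Take $w_j$ from Lemma 11 with $\mu=1$, and put
$$u_j(t)=a(t)w_j-G\Psi\big(a(t)w_j\big).$$
By Proposition 9(b), $u_j(t)\in\mathcal R\cap\ker\Psi$, and the second term tends to $0$ in $C^1$. The first term vanishes near $\partial M$. Write $Q(\cdot,\cdot)$ for the bilinear form of $Q$. Lemma 11 gives
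$$Q(u_j(t))\to[a(t)^2],\qquad Q(u_j(t),z)\to0\quad\text{for each fixed }z\in\mathcal X .$$

Choose $j_1<\dots<j_m$ successively large, and set $z_l=u_{j_l}$. The coefficients of the quadratic polynomial $t\mapsto Q(z^s(t))$ are then as close as we wish to those of $[a(t)^2]$, uniformly for $|s|=1$. A nondegenerate solution persists under such a perturbation. ∎

**Proof of Theorem 1.** If $\mathcal K=0$, then $\Theta=0$, and (10) with $z=0$ proves the theorem.

Suppose $\mathcal K\ne0$. No potential is positive, so Lemma 12 applies with $e=0$ and $m=1$. It gives an affine map $z(t)$ and a nondegenerate zero $t_*$ of $Q(z(t))$. By (9) and Taylor's formula, the map
$$(\tau,t,\eta)\mapsto\tau^{-2}\Theta\big(\tau z(t),\tau^2\eta\big),\qquad\eta\in\mathcal Y,$$
extends smoothly to $\tau=0$, where it equals $[\eta]+Q(z(t))$.

By the implicit function theorem there is $\delta>0$ such that this map has a zero $t$ near $t_*$ whenever $|\tau|\le\delta$ and $\|\eta\|_\infty\le\delta$. Given $y\in Y^k$ with $0<\|y\|_\infty\le\delta^3$, take
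$$\tau=(\|y\|_\infty/\delta)^{1/2},\qquad\eta=\tau^{-2}y.$$
By (10), $g_\pi$ realizes $y$. If $\|y\|_{Y^k}\le1$, then $\|\pi\|_{X^k}\le C(\tau+\|y\|_{Y^k})\le C'\|y\|_{Y^k}^{1/2}$.

For optimality, fix $y\in Y^k$ with $[y]\ne0$. Suppose $g_\pi$ realizes $sy$, with $s>0$ and $\|\pi\|_{C^1}$ small. By (4) and Proposition 9(b), $s[\Xi(\pi)y]=[\mathcal N(\pi)]$. Hence $s\le C\|\pi\|_{C^1}^2$. ∎

## 6. Proof of Theorem 2

The errors produced below are bounded but not small in norm. The next lemma shows that weak smallness suffices.

**Lemma 13.** *Let $J$ be as in Proposition 9(a). Let $F_j$ be uniformly bounded, uniformly Lipschitz maps from a ball about $0$ in $\mathcal X\times Z$ to $L^\infty$. Suppose $F_j(v)\rightharpoonup F(v)$ for each $v$, where $\|F(v)\|_\infty\le C\|v\|^2$. Then, for each small $r>0$ and all large $j$, the equation $v=-JF_j(v)$ has a solution with $\|v\|\le r$.*

*Proof.* Let $C_0$ bound all the $F_j$. Closed balls in $L^\infty$ are weak-\* sequentially compact, so
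$$\mathcal Q=\{Jf:\|f\|_\infty\le C_0\}\cap\{\|v\|\le r\}$$
is compact and convex. The maps $JF_j$ are uniformly Lipschitz and converge pointwise to $JF$. They therefore converge uniformly on $\mathcal Q$. For small $r$ we have $\|JF\|\le r/2$ on $\mathcal Q$. So $-JF_j$ maps $\mathcal Q$ into itself for large $j$, and Schauder's fixed point theorem applies. ∎

Let $y=(f,\psi)\le0$. We may assume $y\ne0$.

**Step 1: $\psi=0$.** Take $w_j$ from Lemma 11 with $\mu=-f$. After passing to a subsequence, $\nabla w_j\otimes\nabla w_j$ has a weak-\* limit. Contracting this limit with $q_\sigma$ defines a function $m(x,\sigma)$. It is measurable in $x$ and smooth in $\sigma$, with bounded $\sigma$-derivatives, and $m(x,0)=f(x)$. Define a bounded tensor $c$ by
$$m(\cdot,\sigma)-\omega(\sigma)^2f=\langle c,\sigma\rangle+O(|\sigma|^2).$$
Take $J$ and $Z$ from Proposition 9(a), for this $c$ and for $\rho=2f$.

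For $v=(\sigma,\zeta)$ small in $\mathcal X\times Z$ and $j$ large, put $\pi=(1+\zeta)w_j+\sigma$ and
$$F_j(v)=\mathcal L\big((1+\zeta)w_j\big)+N(\pi)-\omega(\pi)^2f-\langle c,\sigma\rangle-2f\zeta .$$
These maps are uniformly bounded and uniformly Lipschitz, because $\nabla w_j$ and $\mathcal Lw_j$ are bounded and $Z$ is finite-dimensional.

For fixed $v$ we have $\pi\to\sigma$ and $\nabla\pi-\nabla\sigma-(1+\zeta)\nabla w_j\to0$ uniformly. By Lemma 11,
$$F_j(v)\rightharpoonup N(\sigma)+(1+\zeta)^2m(\cdot,\sigma)-\omega(\sigma)^2f-\langle c,\sigma\rangle-2f\zeta .$$
The constant and linear terms cancel, so this limit is $O(\|v\|^2)$.

Lemma 13 gives arbitrarily small $v$, for arbitrarily large $j$, with
$$\mathcal L\sigma+\langle c,\sigma\rangle+2f\zeta+F_j(v)=0.$$
This equation says that $\mathcal L\pi+N(\pi)=\omega(\pi)^2f$. Also $\pi\in\mathcal R$, $\pi|_{\partial M}=0$ and $\mathcal B\pi=0$. By Lemma 7 and (4), $\pi\in X^k$ and $g_\pi$ realizes $(f,0)$.

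We can make $\|\pi\|_{C^0}$ as small as we wish while keeping $|\nabla\pi|\le4\|f\|_\infty^{1/2}$. Since $|\nabla g_\pi|\le C_n|\nabla\pi|$, the gradient bound follows.

**Step 2: $f\not\equiv0$.** We first lower the mean curvature in a thin layer. Let $t\ge0$ be a smooth defining function for $\partial M$. Put
$$w=S(0,\psi)\in X^k,\qquad\phi_j=(1+jt)^{-1},\qquad w_j=\phi_jw .$$
Then $w_j|_{\partial M}=0$ and $\mathcal Bw_j=\psi$. Since $w=O(t)$, we have $|w_j|\le C/j$ and $|\nabla w_j|\le C\phi_j$.

In the notation of Lemma 6, set $b=\sum_m\tilde\chi_mE_\beta(\chi_m|dt|\psi)$, using the function $\beta\ge0$ chosen for each chart. Then $b$ is of class $C^{k+1,\alpha}$, nonpositive, supported in $D$, and equal to $|dt|\psi$ on $\partial M$. In coordinates with $x_n=t$, the condition $\mathcal Bw=\psi$ says that $\partial_nw^{nn}=b$ on $\partial M$. Hence
$$dt(\operatorname{div}w)=b+O(t),\qquad w(dt,dt)=tb+O(t^2).$$
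Using $jt\phi_j=1-\phi_j$, we obtain, uniformly in $j$,
$$\mathcal Lw_j=\phi_j\mathcal Lw-2j\phi_j^2\,dt(\operatorname{div}w)+2j^2\phi_j^3\,w(dt,dt)-j\phi_j^2\langle w,\nabla^2t\rangle=m_j+O(\phi_j),$$
where $m_j=-2j\phi_j^3b\ge0$.

Take $J$ and $Z$ for $c=0$ and $\rho=f$, and set
$$F_j(\sigma,\zeta)=\mathcal Lw_j-m_j+N(w_j+\sigma).$$
These maps are uniformly bounded and uniformly Lipschitz. Since $\phi_j\to0$ on $\Omega$, we have $F_j(\sigma,\zeta)\rightharpoonup N(\sigma)$. Lemma 13 gives arbitrarily small $(\sigma,\zeta)$, for arbitrarily large $j$, such that $\pi=w_j+\sigma\in\mathcal R$ satisfies
$$\mathcal L\pi+N(\pi)=m_j-f\zeta,\qquad\pi|_{\partial M}=0,\qquad\mathcal B\pi=\psi .$$
By Lemma 7, $\pi\in X^k$. Once $|\zeta|\le\omega(\pi)^2$, equations (1) and (3) give
$$R_{g_\pi}-R_g=\omega^{-2}(m_j-f\zeta)\ge f,\qquad2(H_{g_\pi}-H_g)=\psi .$$
The metric $g_\pi$ is of class $C^{k+2,\alpha}$ and is as $C^0$-close to $g$ as we wish. Step 1, applied at $g_\pi$, removes the remaining excess of scalar curvature.

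**Step 3: $f=0$ and $\psi\not\equiv0$.** Choose a nonzero $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. Apply Lemma 10 with $y_0=(0,-\psi)$ to the datum $(\varepsilon\chi,0)$. This gives $g_1\in g+X^k$, arbitrarily $C^1$-close to $g$, with $\mathcal C(g_1)\ge\mathcal C(g)+(\varepsilon\chi,\psi)$. The change still to be made satisfies
$$\mathcal C(g)+y-\mathcal C(g_1)\le(-\varepsilon\chi,0).$$
So Step 2 applies at $g_1$. ∎

## 7. Proofs of the remaining results

**Proof of Theorem 3.** The implications $1\Rightarrow2\Rightarrow3$ are immediate. The final assertion follows from Theorem 1, which gives condition 2. It remains to prove $3\Rightarrow1$.

Suppose $g_1\in\mathcal U$ realizes a nonzero $y_0\ge0$. Apply Lemma 10 at $g_1$. It gives $\varepsilon>0$ such that, for each $y^+\in Y^k$ with $\|y^+\|_\infty\le2\varepsilon$, some $g_2\in\mathcal U$ satisfies
$$\mathcal C(g_2)\ge\mathcal C(g_1)+y^+-y_0=\mathcal C(g)+y^+ .$$
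Choose a smooth $\chi:\mathbb R\to\mathbb R$ with $\chi(t)=t$ for $t\ge-\varepsilon$, and with $\max(t,-2\varepsilon)\le\chi(t)\le0$ for $t\le-\varepsilon$.

Given $y=(f,\psi)\in Y^k$ with $f,\psi\le\varepsilon$, take $y^+=(\chi\circ f,\chi\circ\psi)$. Then $y^+\in Y^k$, $\|y^+\|_\infty\le2\varepsilon$ and $y^+\ge y$. Hence $\mathcal C(g_2)\ge\mathcal C(g)+y$. Theorem 2, applied at $g_2$, gives a metric in $\mathcal U$ that realizes $y$. ∎

**Proof of Theorem 4.** If $\mathcal C$ is open at $g$, realize small positive multiples of a fixed nonnegative bump function in $\Omega$. This gives the required metrics.

Conversely, suppose $g_j=g_{\pi_j}$ realizes $y_j$ as in the statement, with the $y_j$ supported in a compact set $K\subset\Omega\cup\Sigma$. By Theorem 1 we may assume $d\ge1$.

Put $\tau_j=\|y_j\|_{L^1}^{1/2}$, so that $0<\tau_j\to0$. After passing to a subsequence, $\tau_j^{-2}[y_j]\to e\in\mathcal K^*$. If $V\in\mathcal K$ is positive on $\Omega$, then $e(V)\ge\min_KV>0$ by (U). So Lemma 12 applies to $e$.

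Let $p_j=\pi_j-G\Psi\pi_j$. Then $\Psi p_j=0$ and $\|p_j\|_{\mathcal R}\to0$. By (4) and uniqueness in (8), $\pi_j=\pi(p_j,y_j)$ for large $j$. Put $\bar\pi_j=\pi(p_j,0)$. Subtracting the two equations (8) gives
$$\pi_j-\bar\pi_j=G\big(\Xi(\pi_j)y_j-\mathcal N(\pi_j)+\mathcal N(\bar\pi_j)\big).$$
Both $\pi_j$ and $\bar\pi_j$ tend to $0$ in $C^1$. The form of $\mathcal N$ in Section 2 therefore gives
$$\|\mathcal N(\pi_j)-\mathcal N(\bar\pi_j)\|_{L^1}\le o(1)\,\|\pi_j-\bar\pi_j\|_* .$$
The $L^1$ bound in Proposition 9(b) now yields $\|\pi_j-\bar\pi_j\|_*\le C\tau_j^2$. Also $[\mathcal N(\pi_j)]=[\Xi(\pi_j)y_j]$ by (4). Consequently
$$\Theta(p_j,0)=-[\mathcal N(\bar\pi_j)]=-[y_j]+o(\tau_j^2)=-\tau_j^2\big(e+o(1)\big).\tag{11}$$

Apply Lemma 12 with $m=d(d+1)+1$. The affine maps $\mathbb R^d\to\mathcal K^*$ form a space of dimension $d(d+1)$. So for each $j$ there is a unit vector $s_j\in\mathbb R^m$ with
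$$\partial_z\Theta(p_j,0)\,z^{s_j}(t)=0\qquad\text{for all }t\in\mathbb R^d .$$
Pass to a subsequence with $s_j\to s$. Expand $\Theta(\cdot,0)$ about $p_j$. The linear term vanishes by the choice of $s_j$, so (9) and (11) give
$$\tau_j^{-2}\,\Theta\big(p_j+\tau_jz^{s_j}(t),0\big)\longrightarrow-e+Q(z^s(t))\qquad\text{in }C^1_{\rm loc}(\mathbb R^d).$$

The limit has a nondegenerate zero. Hence, for large $j$, the left side has a nondegenerate zero in a fixed bounded set. Fix such a $j$. By the implicit function theorem, for every sufficiently small $y\in Y^k$ there is a nearby $t$ with $\Theta(p_j+\tau_jz^{s_j}(t),y)=0$. By (10), the corresponding metric $g_\pi$ realizes $y$, and
$$\|\pi\|_{X^k}\le C\big(\|p_j\|_{\mathcal R}+\tau_j+\|y\|_{Y^k}\big),$$
with $C$ independent of $j$. Taking first $j$ large and then $y$ small proves openness. ∎

**Proof of Corollary 5.** Take a locally finite family of closed coordinate balls and half-balls $D_i$ whose interiors cover $M$, and a subordinate partition of unity $\chi_i$. Let $y=(R'-R_g,\,2H'-2H_g)\le0$.

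Start from $g_0=g$. Use Theorem 2 on $D_i$ to obtain $g_i$ with
$$\mathcal C(g_i)=\mathcal C(g_{i-1})+\chi_iy,\qquad|g_i-g_{i-1}|<2^{-i}\min\{\tfrac12,\min\nolimits_{D_i}\delta\}.$$
The sequence is eventually constant on each compact set. Its limit is the required smooth metric $g'$.

Suppose $\partial M=\varnothing$. All the $g_i$ lie between $\frac12g$ and $\frac32g$. So the gradient bound in Theorem 2 gives
$$|\nabla(g_i-g_{i-1})|\le C_n\|\chi_iy\|_\infty^{1/2}+C_n|\nabla g_{i-1}|\,|g_i-g_{i-1}| .$$
Choose $g_i$ so $C^0$-close to $g_{i-1}$ that the last term is at most $1$. A compact set meets only finitely many $D_i$, so summing gives a bound independent of $\delta$. ∎
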